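\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem*{definition}{Definition}
\newtheorem*{fact}{Fact}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title{The isoperimetric problem for matrices over a finite field, with an application to Grassmann graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the edge-isoperimetric problem for the graph on $a\times b$ matrices over $\F_q$ in which two matrices are adjacent if their difference has rank one. Initial segments of the lexicographic order are optimal, for every field, every shape and every set size. In fact, for every $d$ they maximize both the number of pairs at rank distance at most $d$ and the Fourier weight on characters of rank at most $d$. The same holds in the Hamming space $\F_Q^n$ precisely when $n\le Q+1$. In the Grassmann graph with $n\ge 2k$, we show that the family of $k$-subspaces of $\F_q^n$ containing a fixed subspace has all of these extremal properties among families of its size. The method also proves Ben Efraim's isoperimetric conjecture for $S_n$ when $n$ is prime and the size of the set is a multiple of $(n-2)!$.
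\end{abstract}

\section{Introduction}
This paper is about exact isoperimetric inequalities in highly symmetric graphs which are not Cartesian products.

We first fix some notation and recall the classical picture. If $\cA$ is a set of vertices of a graph, then $e(\cA)$ is the number of edges inside $\cA$, and the \emph{edge-boundary} $\partial\cA$ is the set of edges with exactly one end in $\cA$. In a regular graph, minimizing $|\partial\cA|$ for a given $|\cA|$ is the same as maximizing $e(\cA)$. The \emph{Hamming graph} on $\{0,\ldots,Q-1\}^n$ joins two words if they differ in exactly one place. Its isoperimetric problem was solved in \cite{harper,lindsey,bernstein,hart}.

\begin{theorem}[Harper, Lindsey, Bernstein, Hart]
Among all sets of $m$ vertices of a Hamming graph, the first $m$ words in the lexicographic order have the smallest edge-boundary.
\end{theorem}

The standard proofs use the product structure, and complete solutions are rare without it. Ben Efraim conjectured that lexicographic segments are also optimal in the Cayley graph of $S_n$ generated by all transpositions. Ellis, Filmus and Friedgut \cite{EFF} proved this for sets of size $(n-t)!$, with $n$ large in terms of $t$, by combining eigenvalue estimates with a structure theorem for Boolean functions of low degree. They suggested that Fourier-analytic methods might give sharp isoperimetric inequalities in other graphs, and they pointed to a resemblance with work on the Grassmann graph.

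Our aim is to solve the problem completely for matrices over a finite field. Let $q$ be a prime power, let $1\le a\le b$, and put $Q=q^b$. (The condition $a\le b$ can always be arranged by transposing.) The \emph{bilinear forms graph} has vertex set $\F_q^{a\times b}$, and $x$ is adjacent to $y$ if $\rank(x-y)=1$. It is the $q$-analogue of the Hamming graph. It is also known as the degree-two shortcode graph, and its expansion, together with that of the Grassmann graph, underlies the proof of the 2-to-2 Games Theorem \cite{BKS,KMS}.

Label the vectors of $\F_q^b$ by $0,1,\ldots,Q-1$ in any way that gives the zero vector the label $0$. Reading the rows of a matrix as base-$Q$ digits, with the top row most significant, numbers the matrices from $0$ to $Q^a-1$. We write $\cL_m$ for the set of the first $m$ matrices. For $0\le s\le a$, an \emph{$s$-star} is a set of the form
\[\{x:\ ux=uz\ \text{ for all } u\in U\},\]
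where $z$ is a matrix and $U$ is an $(a-s)$-dimensional space of row vectors in $\F_q^a$. An $s$-star has size $Q^s$, and $\cL_{Q^s}$ is an example. Stars play the part of subcubes, or of cosets of pointwise stabilizers in $S_n$.

For an integer $j\geq 0$, write $j=\sum_i j_iQ^i$ for its base-$Q$ expansion. Our first result is the following.

\begin{theorem}\label{thm:iso}
Let $\cA\subset\F_q^{a\times b}$ with $|\cA|=m$. Then $|\partial\cA|\ge|\partial\cL_m|$; equivalently,
\begin{equation}\label{eq:iso}
e(\cA)\le e(\cL_m)=\sum_{j=0}^{m-1}\sum_{i=0}^{a-1} j_i\,q^i .
\end{equation}
If equality holds, then $\cA$ and $\cL_m$ have the same number of pairs at each distance. If $m=Q^s$ with $1\le s\le a-1$, then equality holds if and only if $\cA$ is an $s$-star, or $a=b$ and $\cA$ is the transpose of an $s$-star.
\end{theorem}

So one writes each $j<m$ in base $Q$, reads it in base $q$, and adds up the results. Putting $q=1$ in the sum gives the familiar formula for the Hamming graph.

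The inequality (\ref{eq:iso}) is a special case of a much more general one. A real function on $\F_q^{a\times b}$ has \emph{degree at most $d$} if its Fourier transform is supported on matrices of rank at most $d$. We write $f^{\le d}$ for the orthogonal projection of $f$ onto the space of these functions, and $1_{\cA}$ for the indicator function of $\cA$. Here is our main theorem.

\begin{theorem}\label{thm:main}
Let $\cA\subset\F_q^{a\times b}$ with $|\cA|=m$, and let $0\le d\le a$.
\begin{enumerate}
\item[(i)] The number of pairs $\{x,y\}\subset\cA$ with $\rank(x-y)\le d$ is at most the number of such pairs in $\cL_m$.
\item[(ii)] $\|1_{\cA}^{\le d}\|_2\le\|1_{\cL_m}^{\le d}\|_2$.
\end{enumerate}
\end{theorem}

Part (i) solves the edge-isoperimetric problem in every power of the graph. Summing over $d$ shows that $\cL_m$ maximizes $\sum_{x,y\in\cA}h(\rank(x-y))$ for every non-increasing function $h$; for example, it minimizes the average distance. Part (i) also gives exact supersaturation for the Erd\H{o}s--Ko--Rado theorem for matrices \cite{huang,tanaka06}. That theorem says that a set of more than $Q^s$ matrices contains a pair at distance greater than $s$, and part (i) gives the least possible number of such pairs for every size. For size $Q^s+1$ it is $\prod_{i=1}^s(Q-q^i)$.

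Part (ii) is an exact level-$d$ inequality. Equivalently, it determines how close a Boolean function with a given mean can be to having degree $d$. It implies that $\cL_m$ maximizes $\langle 1_{\cA},T1_{\cA}\rangle$ for every Fourier multiplier $T$ that is a non-increasing function of the rank. In particular, lexicographic segments have the largest noise stability, at every noise rate.

The same proof works for words, and there we can say exactly when the conclusion is true. (For words, the rank of a character is replaced by its Hamming weight.)

\begin{theorem}\label{thm:hamming}
Let $Q$ be a prime power. If $n\le Q+1$, then both parts of Theorem \ref{thm:main} hold in the Hamming graph on $\F_Q^n$, for all $m$ and $d$. If $n\geq Q+2$, then part (i) fails for $d=2$ and some $m$.
\end{theorem}

We next turn to the \emph{Grassmann graph} $J_q(n,k)$. Its vertices are the $k$-dimensional subspaces of $\F_q^n$, and the distance between $x$ and $y$ is $k-\dim(x\cap y)$. By duality we may assume that $n\ge2k$. Here an \emph{$s$-star} is the family of all $k$-subspaces containing a fixed subspace of dimension $k-s$, and the functions of degree at most $d$ are the linear combinations of indicators of $(k-d)$-stars. The next result is an analogue of the isoperimetric theorem of \cite{EFF}, with no largeness assumption on any parameter.

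\begin{theorem}\label{thm:grassmann}
Let $n\ge 2k$ and $1\le s\le k-1$. Let $\cS$ be an $s$-star in $J_q(n,k)$, and let $\cA$ be any family of $k$-subspaces with $|\cA|=|\cS|$. Then for every $d$, the family $\cA$ has at most as many pairs at distance at most $d$ as $\cS$ does, and $\|1_{\cA}^{\le d}\|_2\le\|1_{\cS}^{\le d}\|_2$. In particular,
\[|\partial\cA|\ge|\partial\cS|.\]
Equality holds in the last inequality if and only if $\cA$ is an $s$-star, or $n=2k$ and $\cA$ consists of all $k$-subspaces of a fixed $(k+s)$-dimensional space.
\end{theorem}

We deduce this from a bound for families of every size, Proposition \ref{prop:grassmann}. The inequalities of Theorem \ref{thm:grassmann} also hold for $k$-subsets of an $n$-set when $n>k^2$.

Finally, we obtain some further cases of Ben Efraim's conjecture. We do not prove the conjecture in full; section 7 explains what stands in the way.

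\begin{theorem}\label{thm:perm}
Let $n\ge5$ be prime, and let $m\le n!$ be a multiple of $(n-2)!$. Among all sets of $m$ permutations, the first $m$ in the lexicographic order have the smallest edge-boundary in the transposition graph on $S_n$.
\end{theorem}

Let us compare these results with earlier work. For matrices and subspaces, the spectral gap gives a bound which is tight only for sets of degree one; see \cite{abiad} for a recent use of it in Grassmann graphs. The results of \cite{KMS,EKL} describe the structure of sets with poor expansion or large low-degree weight, but do not determine the extremal values. The average distance problem for subspaces and permutations is studied in \cite{kong}, and supersaturation for $k$-subsets of a large set in \cite{DGS}. For powers of the binary cube, the isoperimetric problem has been solved at density $1/2$ \cite{KKL} and at density $1/4$ \cite{yu}. We know of no earlier solution of the edge-isoperimetric problem for the bilinear forms graph.

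Our proofs belong to Delsarte's linear programming method \cite{delsarte73}. They use the optimal rank-metric codes of Delsarte \cite{delsarte78} and Gabidulin \cite{gabidulin}, and the matrices with which Wilson \cite{wilson} and Frankl and Wilson \cite{FW} proved Erd\H{o}s--Ko--Rado theorems. Tanaka \cite{tanaka12,tanaka13} gave a unified account of these matrices and studied them as a basis. Averaging over the images of one structure, as we do, goes back at least to Katona's cycle method \cite{katona}. The new points are that every monotone objective has coefficients of a single sign in this basis, and that an integrality bound for each basis element is attained by lexicographic segments of every size. It is known that optimal codes \emph{minimize} large classes of pair energies \cite{CZ}; here we use them to find the maximizers.

The paper is organized as follows. Section 2 collects background on distance-transitive graphs and codes. Section 3 contains three general lemmas. Theorems \ref{thm:iso}, \ref{thm:main} and \ref{thm:hamming} are proved in section 4, Theorem \ref{thm:grassmann} in section 5, and Theorem \ref{thm:perm} in section 6. Section 7 lists some open problems.

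\section{Background}
\subsection*{Background on distance-transitive graphs}
Consider a finite connected graph with vertex set $X$, metric $\rho$ and diameter $D$. Let $G$ be a group of automorphisms which, for each $r$, is transitive on the ordered pairs at distance $r$. We use the inner product $\langle f,g\rangle=\sum_xf(x)g(x)$ on $\mathbb R^X$. We write $L$ for the Laplacian, $I$ for the identity matrix and $J$ for the all-ones matrix.

\begin{definition}
A \emph{kernel} is a real matrix of the form $H(x,y)=h(\rho(x,y))$, or equivalently a real $G$-invariant matrix indexed by $X$. For $\cA\subset X$ we write
\[H[\cA]=\sum_{x,y\in\cA}H(x,y)=\langle1_{\cA},H1_{\cA}\rangle .\]
\end{definition}

The following is standard; see \cite[Chapter 4]{BCN}.

\begin{fact}
The Laplacian has exactly $D+1$ distinct eigenvalues $0=\mu_0<\mu_1<\dots<\mu_D$. The kernels are exactly the real polynomials in $L$. A kernel which vanishes at all distances greater than $s$ is a polynomial in $L$ of degree at most $s$.
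\end{fact}

Let $V_i$ be the eigenspace of $\mu_i$; it is $G$-invariant. A kernel $H$ acts on $V_i$ as a scalar, which we call $\lambda_i(H)$. The orthogonal projection $f\mapsto f^{\le d}$ onto $V_0\oplus\dots\oplus V_d$ is a kernel.

We shall also use Chebyshev's sum inequality, in the following form.

\begin{fact}
Let $\nu$ be a system of positive weights on a finite set of integers. Let $u$ and $v$ be non-increasing functions on this set, with $v\ge0$ and $v\not\equiv0$. Then the average of $u$ with weights $v\nu$ is at least its average with weights $\nu$. The inequality is strict if $u$ and $v$ are strictly decreasing and the set has at least two elements.
\end{fact}

\subsection*{Background on matrices and subspaces}
The bilinear forms graph has metric $\rank(x-y)$ and diameter $a$. We take $G$ to be generated by the translations and by the group $G_0=GL_a(q)\times GL_b(q)$, which acts by left and right multiplication and is transitive on the matrices of each rank.

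Fix a non-trivial additive character $\psi$ of $\F_q$, and let $\chi_y(x)=\psi(\Tr(y^{T}x))$. If $\rank y=i$, then $\chi_y$ is an eigenvector of the adjacency matrix with eigenvalue
\[\frac1{q-1}\sum_{u\ne0,\,v\ne0}\psi(u^Tyv)=\frac{q^{a+b-i}-q^a-q^b+1}{q-1}.\]
This is strictly decreasing in $i$. Hence $V_i$ consists of the real functions with Fourier transform supported on rank $i$, and the two meanings of $f^{\le d}$ agree.

We include the short construction of the codes we need.

\begin{lemma}[Delsarte, Gabidulin]\label{lem:code}
For $1\le s\le a-1$, there is an additive subgroup $\cC_s\subset\F_q^{a\times b}$ of size $Q^{a-s}$ whose non-zero elements all have rank greater than $s$.
\end{lemma}
\begin{proof}
Identify $\F_q^b$ with $\F_Q$. Since $a\le b$, we may choose $\alpha_1,\ldots,\alpha_a\in\F_Q$ linearly independent over $\F_q$. For each polynomial $p(z)=\sum_{i=0}^{a-s-1}p_iz^{q^i}$ over $\F_Q$, form the matrix with rows $p(\alpha_1),\ldots,p(\alpha_a)$. The map $p$ is $\F_q$-linear. If $p\neq0$, it has at most $q^{a-s-1}$ roots, so its restriction to the span of the $\alpha_i$ has rank at least $s+1$. These matrices form the required subgroup.
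\end{proof}

Write $[j]=1+q+\dots+q^{j-1}$, and $\gauss jr$ for the Gaussian binomial coefficient. The graph $J_q(n,k)$, with $n\ge2k$, has diameter $k$, and we take $G=GL_n(q)$. Its Laplacian eigenvalues are $\mu_i=[i][n+1-i]$, and $V_0\oplus\dots\oplus V_d$ is the span of the indicators of the $(k-d)$-stars. Each vertex has $q^{r^2}\gauss kr\gauss{n-k}r$ vertices at distance $r$. For these facts see \cite{BCN,GM}.

We quote two theorems. The first is the main step in \cite{FW}; it is also stated in \cite[Section 2]{tanaka12}.

\begin{theorem}[Frankl, Wilson]\label{thm:FW}
Let $n\ge2k$ and $1\le s\le k-1$. There is a kernel $K$ on $J_q(n,k)$ which equals $1$ at distance $0$, vanishes at distances $1,\ldots,s$, and is such that $K-\gauss{n-k+s}{s}^{-1}J$ is positive semidefinite.
\end{theorem}

The second, from \cite{tanaka06}, is needed only for the cases of equality.

\begin{theorem}[Tanaka]\label{thm:tanaka}
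\begin{enumerate}
\item[(i)] Let $1\le s<a\le b$. A set of $Q^s$ matrices in $\F_q^{a\times b}$ with diameter at most $s$ is an $s$-star or, if $a=b$, possibly the transpose of one.
\item[(ii)] Let $1\le s<k\le n/2$. A set of $\gauss{n-k+s}s$ vertices of $J_q(n,k)$ with diameter at most $s$ is an $s$-star or, if $n=2k$, possibly the set of all $k$-subspaces of a $(k+s)$-dimensional space.
\end{enumerate}
\end{theorem}

\section{Preliminary results}
Throughout this section we work in a distance-transitive graph, with the notation of section 2.

\subsection*{An expansion for kernels}
\begin{definition}
A \emph{chain of stars} is a sequence $\{o\}=\cS_0\subset\cS_1\subset\dots\subset\cS_D=X$ such that, for each $s$,
\begin{enumerate}
\item[(S1)] $\cS_s$ has diameter exactly $s$;
\item[(S2)] the stabilizer of $\cS_s$ in $G$ is transitive on $\cS_s$;
\item[(S3)] $1_{\cS_s}\in V_0\oplus\dots\oplus V_{D-s}$.
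\end{enumerate}
\end{definition}

Fix such a chain, and let $N_s=|\cS_s|$. By (S1) and (S2), the largest distance from $o$ to a point of $\cS_s$ is exactly $s$. In particular $N_0<N_1<\dots<N_D$. For a kernel $H$, define
\[\sigma_s(H)=\sum_{y\in\cS_s}H(o,y)=\frac{H[\cS_s]}{N_s},\qquad P_s(H)=\frac{\sigma_s(H)-\sigma_{s-1}(H)}{N_s-N_{s-1}},\]
where the second expression for $\sigma_s$ uses (S2). Thus $P_s(H)$ is the average of $H(o,y)$ over the \emph{layer} $\cS_s\setminus\cS_{s-1}$. Put
\[c_s(H)=N_s\big(P_s(H)-P_{s+1}(H)\big)\qquad(1\le s\le D-1).\]

\begin{definition}
A kernel $H$ is \emph{concave} if $c_s(H)\ge0$ for $1\le s\le D-1$, and \emph{strictly concave} if all of these numbers are positive.
\end{definition}

In other words, $H$ is concave if the points $(N_s,\sigma_s(H))$ lie on the graph of a concave function.

\begin{definition}
Kernels $K_1,\ldots,K_{D-1}$ are \emph{code kernels} if, for each $s$,
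\begin{enumerate}
\item[(K1)] $K_s$ equals $1$ at distance $0$ and vanishes at distances $1,\ldots,s$;
\item[(K2)] $\sigma_j(K_s)=N_j/N_s$ for $s\le j\le D$;
\item[(K3)] all entries of $K_s$ are non-negative.
\end{enumerate}
\end{definition}

By (K1) and (K2), we have $\sigma_j(K_s)=\max\{1,N_j/N_s\}$ for all $j$.

\begin{lemma}\label{lem:expand}
Let $K_1,\ldots,K_{D-1}$ be code kernels. For every kernel $H$, there is a real number $c_0$ such that
\begin{equation}\label{eq:expand}
H=P_1(H)\,J+c_0I-\sum_{s=1}^{D-1}c_s(H)K_s .
\end{equation}
\end{lemma}
\begin{proof}
Choose $c_0$ so that the two sides agree on the diagonal. For $1\le j\le D$ we have $P_j(J)=1$ and $P_j(I)=0$. Also $P_j(K_s)=0$ if $j\le s$, and $P_j(K_s)=1/N_s$ if $j>s$. So $P_j$ of the right-hand side is
\[P_1(H)-\sum_{s<j}\big(P_s(H)-P_{s+1}(H)\big)=P_j(H).\]
The difference of the two sides is therefore a kernel with $\sigma_j=0$ for all $j$. Since the largest distance from $o$ in $\cS_j$ is exactly $j$, induction on $j$ shows that this kernel vanishes at every distance.
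\end{proof}

The next lemma will be used for the cases of equality.

\begin{lemma}\label{lem:diam}
Let $K_1,\ldots,K_{D-1}$ be code kernels, and let $s\geq 1$. If $K_j[\cA]=|\cA|$ for all $j$ with $s\le j\le D-1$, then $\cA$ has diameter at most $s$.
\end{lemma}
\begin{proof}
We have $\sigma_{j+1}(K_j)>1$. By (K1) and (S1), this forces $K_j$ to be positive at distance $j+1$. The diagonal already contributes $|\cA|$ to $K_j[\cA]$, so by (K3), $\cA$ has no pair at distance $j+1$.
\end{proof}

\subsection*{Kernels with monotone eigenvalues}
\begin{lemma}\label{lem:spectral}
If $\lambda_1(H)\ge\dots\ge\lambda_D(H)$, then $H$ is concave. If these inequalities are all strict, then $H$ is strictly concave.
\end{lemma}
\begin{proof}
For $0\le s\le D$, define
\[T_s=\frac{|X|}{N_s^2}\cdot\frac1{|G|}\sum_{g\in G}1_{g\cS_s}1_{g\cS_s}^{T}.\]
This is a kernel with all row sums equal to $1$. By (S1) it vanishes at distances greater than $s$, so $T_s=p_s(L)$ for a polynomial $p_s$ of degree at most $s$ with $p_s(0)=1$. By (S3) it annihilates $V_i$ for $i>D-s$. Hence
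\[p_s(\mu)=\prod_{i=D-s+1}^{D}(1-\mu/\mu_i).\]
Computing the traces of $HT_s$ and $T_s$ in two ways gives
\begin{equation}\label{eq:trace}
\frac{|X|\,\sigma_s(H)}{N_s}=\sum_{i=0}^D\lambda_i(H)\,p_s(\mu_i)\dim V_i,\qquad \frac{|X|}{N_s}=\sum_{i=0}^Dp_s(\mu_i)\dim V_i .
\end{equation}

For $1\le s\le D$, let $R_s$ be the intercept of the line through $(N_{s-1},\sigma_{s-1}(H))$ and $(N_s,\sigma_s(H))$. That is,
\[\sigma_j(H)=R_s+P_s(H)N_j\qquad(j=s-1,s).\]
Consecutive lines meet at $N_s$, so $c_s(H)=R_{s+1}-R_s$. Moreover,
\[R_s=\frac{\sigma_{s-1}(H)/N_{s-1}-\sigma_s(H)/N_s}{1/N_{s-1}-1/N_s}.\]
Now $p_{s-1}(\mu)-p_s(\mu)=\mu\,p_{s-1}(\mu)/\mu_{D-s+1}$. So by (\ref{eq:trace}), $R_s$ is the average of $\lambda_i(H)$ with respect to the weights
\[\nu_s(i)=\mu_i\,p_{s-1}(\mu_i)\dim V_i,\]
which are positive for $1\le i\le D-s+1$ and zero otherwise. For $s\le D-1$ we have
\[\nu_{s+1}(i)=(1-\mu_i/\mu_{D-s+1})\,\nu_s(i).\]
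The first factor is non-negative and strictly decreasing on the range $1\le i\le D-s+1$, which has at least two elements. Chebyshev's inequality gives $R_{s+1}\ge R_s$, with strict inequality if $\lambda_i(H)$ is strictly decreasing.
\end{proof}

In particular, the projection $f\mapsto f^{\le d}$ is concave, and the adjacency matrix is strictly concave.

\section{Proof of the main theorem}
We start with an outline.

\begin{proof}[Proof overview]
The cosets of the code $\cC_s$ colour the matrices with $Q^s$ colours. Among all sets of size $m$, the number of monochromatic pairs is least when the colours are used as evenly as possible. The segment $\cL_m$ does use them as evenly as possible, for every $s$ at once, and it continues to do so when the code is replaced by any image under $G_0$. Averaging over $G_0$ therefore gives a kernel $K_s$ such that $\cL_m$ \emph{minimizes} $K_s[\cA]$. These kernels are code kernels. By Lemma \ref{lem:expand}, a concave kernel is minus a non-negative combination of them, apart from terms which contribute a function of $m$ alone. So $\cL_m$ \emph{maximizes} $H[\cA]$ for every concave $H$, and it remains to check that the kernels we care about are concave.
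\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
Let $\cS_s=\cL_{Q^s}$. This is the subgroup of matrices whose first $a-s$ rows are zero, so $N_s=Q^s$. Conditions (S1) and (S2) are clear. The Fourier transform of $1_{\cS_s}$ is supported on matrices whose last $s$ rows are zero, and these have rank at most $a-s$; this gives (S3). So we have a chain of stars, with $o=0$.

Let $g\in G_0$ and $1\le s\le a-1$. The subgroup $g\cC_s$ has size $Q^{a-s}$, and its non-zero elements have rank greater than $s$. So it meets $\cS_s$ only in $0$, and
\begin{equation}\label{eq:direct}
\F_q^{a\times b}=g\cC_s\oplus\cS_s .
\end{equation}
Choose $g\in G_0$ uniformly at random, and define
\[K_s(x,y)=\mathbb P(x-y\in g\cC_s).\]

\begin{lemma}\label{lem:collide}
The matrices $K_1,\ldots,K_{a-1}$ are code kernels. If $|\cA|=m$, then $K_s[\cA]\ge K_s[\cL_m]$ for each $s$.
\end{lemma}
\begin{proof}
Since $G_0$ is transitive on the matrices of each rank, $K_s$ is a kernel. Conditions (K1) and (K3) are immediate. If $j\ge s$, then $\cS_j$ is a union of $Q^{j-s}$ cosets of $\cS_s$, so $|g\cC_s\cap\cS_j|=Q^{j-s}$ by (\ref{eq:direct}). This gives (K2).

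Next, observe that
\[K_s[\cA]=\mathbb E\sum_{C}|\cA\cap C|^2,\]
where $C$ runs over the $Q^s$ cosets of $g\cC_s$. The numbers $|\cA\cap C|$ are integers with sum $m$. The sum of their squares is therefore least when any two of them differ by at most $1$.

The set $\cL_m$ consists of $\lfloor m/Q^s\rfloor$ cosets of $\cS_s$ and a subset of one further coset. By (\ref{eq:direct}), each coset of $\cS_s$ meets each $C$ exactly once. Hence $|\cL_m\cap C|$ is always $\lfloor m/Q^s\rfloor$ or $\lfloor m/Q^s\rfloor+1$. So $\cL_m$ attains the least value for every $g$.
\end{proof}

By Lemma \ref{lem:expand}, for every kernel $H$ and every set $\cA$ of size $m$ we have
\begin{equation}\label{eq:deficit}
H[\cL_m]-H[\cA]=\sum_{s=1}^{a-1}c_s(H)\big(K_s[\cA]-K_s[\cL_m]\big).
\end{equation}
Together with Lemma \ref{lem:collide}, this yields the following.

\begin{proposition}\label{prop:main}
If $H$ is a concave kernel on $\F_q^{a\times b}$ and $|\cA|=m$, then $H[\cA]\le H[\cL_m]$.
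\end{proposition}

Part (ii) of Theorem \ref{thm:main} follows by taking $H$ to be the projection $f\mapsto f^{\le d}$, which is concave by Lemma \ref{lem:spectral}. For part (i) we need one more observation.

\begin{lemma}\label{lem:distance}
If $h$ is non-increasing, then the kernel $H(x,y)=h(\rank(x-y))$ is concave.
\end{lemma}
\begin{proof}
Apart from its first $a-s$ rows, which are zero, a random element of $\cS_s\setminus\cS_{s-1}$ consists of a uniformly random non-zero row and $s-1$ independent uniformly random rows. So it is obtained from a random element of $\cS_{s+1}\setminus\cS_s$ by deleting the last row and adding a zero row at the top. This cannot increase the rank. Hence $P_s(H)\ge P_{s+1}(H)$.
\end{proof}

Take $h(r)=1$ for $r\le d$ and $h(r)=0$ otherwise. Then $H[\cA]$ is $m$ plus twice the number of pairs in $\cA$ at distance at most $d$. Proposition \ref{prop:main} gives part (i), and the proof of Theorem \ref{thm:main} is complete.\qed

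\subsection*{Proof of Theorem \ref{thm:iso}}
We first count the close pairs in $\cL_m$. Let $p_{i,d}$ be the probability that a fixed non-zero vector of $\F_q^b$ and $i$ independent uniformly random vectors span a space of dimension at most $d$. This does not depend on the fixed vector.

Let $x$ be the matrix with number $j$. The matrices before $x$ consist, for each $i$, of $j_i$ cosets of $\cS_i$. If $y$ is a random element of one of these cosets, then $x-y$ has a fixed non-zero row, zero rows above it, and $i$ independent uniformly random rows below it. So the number of pairs in $\cL_m$ at distance at most $d$ is
\[\sum_{j=0}^{m-1}\sum_{i=0}^{a-1}j_i\,Q^ip_{i,d}.\]
Since $p_{i,1}=(q/Q)^i$, the case $d=1$ of Theorem \ref{thm:main}(i) is (\ref{eq:iso}). (The supersaturation figure in the introduction is $Q^s(1-p_{s,s})$.)

Now suppose that $e(\cA)=e(\cL_m)$. The adjacency matrix is strictly concave, so (\ref{eq:deficit}) and Lemma \ref{lem:collide} force $K_s[\cA]=K_s[\cL_m]$ for every $s$. By (\ref{eq:deficit}) again, $H[\cA]=H[\cL_m]$ for every kernel $H$. So the two sets have the same number of pairs at each distance.

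If in addition $m=Q^s$, it follows that $\cA$ has diameter $s$, and Theorem \ref{thm:tanaka}(i) applies. Conversely, each set named in that theorem is the image of $\cS_s$ under an automorphism of the graph.\qed

\subsection*{Proof of Theorem \ref{thm:hamming}}
Suppose that $n\le Q+1$. Let $G_0$ be the group of monomial matrices over $\F_Q$, which is transitive on the words of each weight, and let $G$ be generated by $G_0$ and the translations. A character of weight $i$ has Laplacian eigenvalue $Qi$. So the subgroups $\cS_s$ of words whose first $n-s$ letters are zero form a chain of stars, as before.

For $1\le s\le n-1$, let $\cC_s$ be the Reed--Solomon code obtained by evaluating the homogeneous polynomials of degree $n-s-1$ in two variables at representatives of $n$ distinct points of the projective line over $\F_Q$. It has size $Q^{n-s}$, and its non-zero words have weight greater than $s$. The proof of Theorem \ref{thm:main} now applies without change, reading `letter' for `row', `weight' for `rank', and $n$ for $a$.

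Suppose instead that $n\ge Q+2$. A Hamming ball of radius $1$ has diameter $2$ and size $m=1+n(Q-1)>Q^2$. But $\cL_m$ contains a pair at distance $3$ whenever $m>Q^2$. So the ball has more pairs at distance at most $2$.\qed

\section{An isoperimetric inequality for the Grassmann graph}
Stars do not in general tile the Grassmann graph, and we do not have exact analogues of the codes $\cC_s$. We use the kernels of Frankl and Wilson in their place.

Let $n\ge2k$ and put $\ell=n-k$. Fix a $k$-subspace $o$ and a flag $0=o_0\subset o_1\subset\dots\subset o_k=o$, with $\dim o_i=i$. Let $\cS_s$ be the $s$-star of all $k$-subspaces containing $o_{k-s}$. It is an isometric copy of $J_q(\ell+s,s)$, so
\[N_s=\gauss{\ell+s}{s},\qquad |\{y\in\cS_s:\rho(o,y)=r\}|=q^{r^2}\gauss sr\gauss\ell r .\]
By the facts in section 2, this is a chain of stars. For $1\le s\le k-1$, let $K_s$ be the kernel given by Theorem \ref{thm:FW}.

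\begin{lemma}\label{lem:gcode}
The kernels $K_1,\ldots,K_{k-1}$ are code kernels. If $|\cA|=m$, then
\begin{equation}\label{eq:gbound}
K_s[\cA]\ge\max\{m,\ m^2/N_s\}.
\end{equation}
\end{lemma}
\begin{proof}
Condition (K1) is part of Theorem \ref{thm:FW}. Let $M=K_s-J/N_s$. For every $s$-star $\cS$ we have $M[\cS]=N_s-N_s=0$. Since $M$ is positive semidefinite, $M1_{\cS}=0$. If $j\ge s$, then $1_{\cS_j}$ is a constant multiple of the sum of the indicators of the $s$-stars defined by subspaces containing $o_{k-j}$. Hence $M1_{\cS_j}=0$, and evaluating at $o$ gives (K2).

For (K3), let $\beta_r$ be $q^{r^2}\gauss\ell r$ times the value of $K_s$ at distance $r$. Then
\[\sum_{r=0}^j\gauss jr\beta_r=\sigma_j(K_s)=\max\{1,N_j/N_s\}\qquad(0\le j\le k).\]
Subtracting $\beta_0=1$ from both sides and applying Gaussian binomial inversion gives, for $r>s$,
\[\beta_r=\sum_{j=s+1}^{r}(-1)^{r-j}t_j,\qquad\text{where}\quad t_j=q^{\binom{r-j}2}\gauss rj\left(\frac{N_j}{N_s}-1\right)>0.\]
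For $s+2\le j\le r$ we have
\begin{equation}\label{eq:ratio}
\frac{t_{j-1}}{t_j}=\frac{q^{r-j}\,[j]}{[r-j+1]}\cdot\frac{N_{j-1}-N_s}{N_j-N_s}\le[j]\cdot\frac{N_{j-1}}{N_j}=\frac{[j]^2}{[\ell+j]} .
\end{equation}
Since $\ell\ge k\ge j$, we have $[\ell+j]\ge[2j]=[j](q^j+1)>[j]^2$. So, starting from $j=r$, the terms of the sum alternate in sign and decrease in size, and the first is positive. Hence $\beta_r>0$.

Finally, $K_s[\cA]\ge m$ by (K1) and (K3), and $K_s[\cA]\ge m^2/N_s$ because $M[\cA]\geq 0$.
\end{proof}

\begin{lemma}\label{lem:gdistance}
If $h$ is non-increasing, then the kernel $H(x,y)=h(\rho(x,y))$ on $J_q(n,k)$ is concave.
\end{lemma}
\begin{proof}
For $1\le r\le s$, the number of points of $\cS_s\setminus\cS_{s-1}$ at distance $r$ from $o$ is
\[n_s(r)=q^{r^2}\gauss\ell r\left(\gauss sr-\gauss{s-1}r\right)=q^{r^2+s-r}\gauss\ell r\gauss{s-1}{r-1}.\]
Setting $n_s(s+1)=0$, we obtain
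\[n_s(r)=\frac{[s+1-r]}{q\,[s]}\;n_{s+1}(r)\qquad(1\le r\le s+1).\]
The first factor is decreasing in $r$. Now $P_s(H)$ is the average of $h$ with weights $n_s$, so Chebyshev's inequality gives $P_s(H)\ge P_{s+1}(H)$.
\end{proof}

We can now bound families of any size. For a kernel $H$, let $\Lambda_H$ be the function on $[1,N_k]$ with $\Lambda_H(N_j)=\sigma_j(H)$ for $0\le j\le k$, extended linearly between consecutive $N_j$.

\begin{proposition}\label{prop:grassmann}
Let $H$ be a concave kernel on $J_q(n,k)$, where $n\ge2k$, and let $|\cA|=m\ge1$. Then
\[H[\cA]\le m\,\Lambda_H(m).\]
If $H$ is strictly concave, $m=N_s$ with $s\geq 1$, and equality holds, then $\cA$ has diameter at most $s$.
\end{proposition}
\begin{proof}
By (\ref{eq:expand}) and (\ref{eq:gbound}),
\[\frac{H[\cA]}m\le P_1(H)\,m+c_0-\sum_{j=1}^{k-1}c_j(H)\max\{1,m/N_j\}.\]
As a function of $m$, the right-hand side is linear between consecutive $N_i$. Applying $\sigma_i$ to (\ref{eq:expand}) shows that its value at $N_i$ is $\sigma_i(H)$. So it equals $\Lambda_H(m)$.

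Under the hypotheses of the second statement, equality holds in (\ref{eq:gbound}) for every $K_j$. In particular $K_j[\cA]=m$ for all $j\ge s$, and Lemma \ref{lem:diam} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grassmann}]
When $m=N_s$, Proposition \ref{prop:grassmann} says that $H[\cA]\le H[\cS_s]$ for every concave $H$. The bound on close pairs now follows from Lemma \ref{lem:gdistance}, and the bound on $\|1_{\cA}^{\le d}\|_2$ from Lemma \ref{lem:spectral}.

If $|\partial\cA|=|\partial\cS_s|$, then equality holds for the adjacency matrix, which is strictly concave. So $\cA$ has diameter at most $s$, and Theorem \ref{thm:tanaka}(ii) applies. Conversely, each family named there is the image of $\cS_s$ under an automorphism; when $n=2k$, taking orthogonal complements is an automorphism.
\end{proof}

For the adjacency matrix, $\sigma_j=q[j][\ell]$ is increasing in $j$. So Proposition \ref{prop:grassmann} also gives the sharp expansion bound
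\[|\partial\cA|\ge q[\ell]\big([k]-[s]\big)|\cA|\qquad\text{whenever }|\cA|\le N_s.\]

The inequalities of this section hold for $k$-subsets of an $n$-set, with $q=1$, provided that $n>k^2$. Only two steps need attention. First, Wilson \cite{wilson} proved the analogue of Theorem \ref{thm:FW} for $n\ge(k-s+1)(s+1)$, and this product is at most $k^2$. Second, the bound in (\ref{eq:ratio}) becomes $j^2/(\ell+j)$, which is less than $1$ because $j^2-j\le k^2-k<\ell$.

\section{A note on the transposition graph}
Let $n\ge5$ be prime, and let $L$ be the Laplacian of the transposition graph on $S_n$. In this section, a cyclic subgroup of order $n$ plays the part of a code.

We recall some standard facts \cite{DS,sagan}. A matrix of the form $\kappa(\sigma^{-1}\pi)$, with $\kappa$ a real class function, acts on the isotypic component of a partition $\alpha$ as the scalar $\sum_\pi\kappa(\pi)\chi_\alpha(\pi)/\dim\alpha$. Let $\mu_\alpha$ be this scalar for $L$. For the hook $\alpha=(n-j,1^j)$, we have $\mu_\alpha=jn$ and $\dim\alpha=\binom{n-1}j$, and $\chi_\alpha$ takes the value $(-1)^j$ on $n$-cycles. If $\alpha$ is not a hook, then $\mu_\alpha\ge\mu_{(n-2,2)}=2n-2$, and $\chi_\alpha$ vanishes on $n$-cycles.

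\begin{proof}[Proof of Theorem \ref{thm:perm}]
Let $\cA\subset S_n$ with $|\cA|=m$. Put $N=(n-1)!$, and write $m=(h+\theta)N$ with $h$ an integer and $0\le\theta<1$.

Let $Z$ be the subgroup generated by a uniformly random $n$-cycle, and put $K(\sigma,\pi)=\mathbb P(\sigma^{-1}\pi\in Z)$. There are $N$ left cosets of $Z$. As in Lemma \ref{lem:collide}, integrality gives
\begin{equation}\label{eq:cyclic}
K[\cA]\ge m^2/N+N\theta(1-\theta).
\end{equation}
Since $n$ is prime, all $n-1$ non-identity elements of $Z$ are $n$-cycles. So the eigenvalue $w_\alpha$ of $K$ is $1$ if $\alpha$ is not a hook, and is $1+(-1)^j(n-1)/\binom{n-1}j$ if $\alpha=(n-j,1^j)$.

We claim that $\mu_\alpha-n\ge(n-2)w_\alpha$ for all $\alpha\neq(n)$. For non-hooks this is the bound $\mu_\alpha\ge2n-2$. For $j=1$, $2$ and $n-1$, the values of $w_\alpha$ are $0$, $n/(n-2)$ and $n$, and equality holds. For $3\le j\le n-2$, we have $w_\alpha\le2$ and $\mu_\alpha-n\ge2n$. This proves the claim.

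It follows that $L-nI-(n-2)K+(n-1)J/N$ is positive semidefinite, since it also annihilates the constants. Applying this to $1_{\cA}$ and using (\ref{eq:cyclic}), we obtain
\begin{equation}\label{eq:perm}
|\partial\cA|\ge N\big((h+\theta)(n-h-\theta)+(n-2)\theta(1-\theta)\big).
\end{equation}

Now suppose that $(n-2)!$ divides $m$. The lexicographic segment of size $m$ consists of the permutations with $\sigma(1)\le h$, together with a set $\mathcal Y$ of $\theta N$ permutations with $\sigma(1)=h+1$ and with $\sigma(2)$ among $(n-1)\theta$ given values. The first part has boundary $h(n-h)N$. Each element of $\mathcal Y$ has $h$ neighbours in the first part, and $(n-1-h)+(n-1)(1-\theta)$ neighbours outside the segment. So the boundary of the segment has size
\[h(n-h)N+\theta N\big(n-1-2h+(n-1)(1-\theta)\big),\]
which equals the right-hand side of (\ref{eq:perm}).
\end{proof}

\section{Conclusion and open problems}
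Our method needs a full supply of optimal codes, and this is why it does not settle Ben Efraim's conjecture. The analogue of $\cC_s$ in $S_n$ is a sharply $t$-transitive set of permutations, and such sets often fail to exist. For instance, when $t=n-3$ such a set would have $n!/6$ elements, any two differing in at least four places. The sets $\sigma\{\mathrm{id},(1\,2),\ldots,(1\,n)\}$, for $\sigma$ in it, would then be pairwise disjoint, which is impossible for $n\ge7$.

For the Grassmann graph, it remains to find the exact minimum of the edge-boundary at sizes between those of consecutive stars. We also ask whether lexicographic segments are optimal in $GL_n(q)$, viewed as an induced subgraph of the bilinear forms graph.

For matrices, the identity (\ref{eq:deficit}) shows that a set has the smallest possible edge-boundary if and only if it is distributed as evenly as possible among the cosets of every code $g\cC_s$. It would be interesting to classify these sets for all sizes. At multiples of $Q^{a-1}$, this amounts to classifying the Boolean functions of degree one. Finally, we ask for a stability theorem with absolute constants. If $|\cA|=Q^s$ and $e(\cA)\ge(1-\epsilon)e(\cL_{Q^s})$, must $\cA$ differ from one of the extremal sets of Theorem \ref{thm:iso} in only $O(\epsilon Q^s)$ elements?

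\end{document}
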